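# Lefschetz properties of quadratic monomial algebras: chordal graphs, balanced complexes and very well-covered graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Migliore, Nagel and Schenck classified the weak Lefschetz property for the quadratic monomial algebras of disjoint unions of cliques. We classify the weak and strong Lefschetz properties, over every field, for all chordal graphs (in particular all trees), all shellable or Cohen–Macaulay perfect graphs, all balanced Cohen–Macaulay complexes, and all very well-covered graphs. We deduce that detecting failure of the weak Lefschetz property for quadratic monomial ideals is NP-hard.

## 1. Introduction

Let $\Bbbk$ be a field of characteristic $p$, with the convention that **$p=\infty$ in characteristic zero**. For a finite simplicial complex $\Delta$ with Stanley–Reisner ring $\Bbbk[\Delta]$, put
$$A(\Delta)=\Bbbk[\Delta]/(x_v^2 : v\text{ a vertex}),\qquad \ell=\sum_v x_v .$$
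For a graph $G$, put $A(G)=A(\operatorname{Ind}G)$, where $\operatorname{Ind}G$ is the complex of independent sets. The algebras $A(G)$ are exactly the Artinian quotients by quadratic monomial ideals.

A monomial algebra $A$ has the weak Lefschetz property (WLP) if and only if every map $\ell:A_i\to A_{i+1}$ has maximal rank. It has the strong Lefschetz property (SLP) if and only if the same holds for all powers of $\ell$. See [MMN, Prop. 2.2] and [Hoa, §2].

Write $B_b=\Bbbk[z_1,\dots,z_b]/(z_1^2,\dots,z_b^2)$. We regard it as a graded $\Bbbk[\ell]$-module on which $\ell$ acts as $\sum z_i$.

### Previous results

The main theorem of Migliore, Nagel and Schenck [MNS, Thm. 4.8] concerns $\bigotimes_{i=1}^n\operatorname{Sym}(V_i)/V_i^2$. This is $A(G)$ for a disjoint union $G$ of $n$ cliques. In characteristic zero it has the WLP exactly when at most one clique has an edge, or two do and $n$ is odd.

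Later classifications treated paths and cycles [NT], lollipop graphs [HPS1] and tadpole graphs [HPS2]. Whiskered graphs were studied in [CFHNV] and [HN]. For complexes, Dao and Nair [DN] treated degree one, and the last degree for pseudomanifolds. Holleben [Hol] used the coloured system of parameters to study balanced spheres.

The strongest classification I know is due to Hoa [Hoa]. It covers, over any field, the graphs obtained by attaching at least one leaf to *every* vertex of a graph, and it proves the conjecture of [HN] on whiskered graphs. Hoa decomposes these algebras into shifted modules $B_b$ by a change of variables, and gives a numerical Lefschetz test for such direct sums. We use the same test.

None of these results decides the WLP for general trees, for chordal graphs, or for well-covered bipartite graphs.

### New results

Let $\alpha(G)$ be the independence number. Let $N(v)$ be the set of neighbours of a vertex $v$, and let $N[I]$ be the set $I$ together with all its neighbours. The *dissociation number* $\operatorname{diss}(G)$ is the largest size of a vertex set inducing a subgraph of maximum degree at most one. Define
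$$\rho(G)=\min_{I\text{ independent}}\bigl(2|I|+\alpha(G-N[I])\bigr).$$

A vertex $v$ is *simplicial* if $N[v]$ is a clique. Call $G$ *locally simplicial* if, for every independent set $I$ (including $\emptyset$), the graph $G-N[I]$ has no vertices or has a simplicial vertex. This class contains:

* all chordal graphs, by Dirac's theorem [D];
* all graphs in which every vertex $w$ lies in $N[v]$ for some simplicial $v$. Indeed $N[v]\subseteq N[w]$, so $v$ survives in $G-N[I]$ whenever $w$ does.

So it contains the graphs of both [MNS, Thm. 4.8] and [Hoa].

**Theorem A.** *Let $G$ be chordal, or more generally locally simplicial. Then:*

1. *$A(G)$ has the WLP if and only if $\lfloor \operatorname{diss}(G)/2\rfloor\le\lceil\rho(G)/2\rceil$ and $p>\lceil\alpha(G)/2\rceil$.*
2. *$A(G)$ has the SLP if and only if $\operatorname{diss}(G)\le\rho(G)+1$ and $p>\alpha(G)$.*

*Moreover, the conditions in (1) are necessary for the WLP for every perfect graph.*

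This follows from a structure theorem for complexes. Let $\alpha(\Delta)$ be the largest size of a face, and let $d(\sigma)=|\sigma|+\alpha(\operatorname{lk}\sigma)$ be the largest size of a face containing $\sigma$. The *$h$-triangle* of Björner and Wachs [BW] is defined by
$$\sum_r h_{j,r}t^r=\sum_{\sigma\in\Delta,\ d(\sigma)=j}t^{|\sigma|}(1-t)^{j-|\sigma|}.$$
For a pure complex, its only nonzero row is the usual $h$-vector. Put
$$\rho(\Delta)=\min_{\sigma\in\Delta}\bigl(|\sigma|+d(\sigma)\bigr),\qquad \delta(\Delta)=\max\{j+r:h_{j,r}\ne0\}.$$
The link of $I$ in $\operatorname{Ind}G$ is $\operatorname{Ind}(G-N[I])$, so $\rho(\operatorname{Ind}G)=\rho(G)$.

Call $\Delta$ *balanced* if its graph has a proper colouring with $\alpha(\Delta)$ colours. Call it *locally balanced* if all its links, including $\Delta$ itself, are balanced. Neither these notions nor shellability require purity.

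**Theorem B.** *Suppose that $\Delta$ is either*

* **(S)** *shellable and locally balanced, or*
* **(CM)** *Cohen–Macaulay over $\Bbbk$ and balanced.*

*Then, as graded $\Bbbk[\ell]$-modules,*
$$A(\Delta)\cong\bigoplus_{j,r}B_{j-r}(-r)^{\oplus h_{j,r}}.\tag{1.1}$$
*Writing $\alpha,\rho,\delta$ for the invariants of $\Delta$, we have:*

1. *The map $\ell:A(\Delta)_i\to A(\Delta)_{i+1}$, $i\geq 0$, is surjective exactly when $i\ge\max\{\lfloor\delta/2\rfloor,\alpha-p+1\}$. It first fails to be injective at $i=\min\{\lceil\rho/2\rceil,p-1\}$.*
2. *The WLP holds if and only if $\lfloor\delta/2\rfloor\le\lceil\rho/2\rceil$ and $p>\lceil\alpha/2\rceil$.*
3. *The SLP holds if and only if $\delta\le\rho+1$ and $p>\alpha$.*

In case (CM) we have $\rho=\alpha$ and $\delta=\alpha+\deg h$, where $h$ is the $h$-polynomial. The first condition in (2) then says that $\deg h\le1$, or that $\deg h=2$ and $\alpha$ is odd. Thus the dichotomy of [MNS] holds for every balanced Cohen–Macaulay complex.

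By the perfect graph theorem [L], $\operatorname{Ind}G$ is locally balanced whenever $G$ is perfect. So Theorem B covers every perfect graph whose independence complex is shellable or Cohen–Macaulay.

Our last theorem needs neither shellability nor Cohen–Macaulayness. A graph without isolated vertices is *very well-covered* if every maximal independent set contains exactly half of the vertices. By Favaron [F], it then has a perfect matching $u\leftrightarrow\bar u$ in which every neighbour of $u$ is adjacent to every neighbour of $\bar u$:
$$w\in N(u)\ \Longrightarrow\ N(\bar u)\subseteq N(w).\tag{P}$$

Call $u,w$ *twins* if $N(u)=N(w)$. As we check in §5, the matching pairs each twin class $X$ with another twin class $\bar X$. We call $X\cup\bar X$ a *block* of *weight* $|X|$. A set of blocks is *scattered* if no edge joins two different blocks in the set.

**Theorem C.** *Let $G$ be a very well-covered graph together with any number of isolated vertices, and let $n=\alpha(G)$. Put $r=2$ if $n$ is even and $r=3$ if $n$ is odd. Then:*

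1. *$A(G)$ has the WLP if and only if $p>\lceil n/2\rceil$ and there is no scattered set of $r$ blocks, each of weight at most $n/2$.*
2. *$A(G)$ has the SLP if and only if $p>n$ and there is no scattered set of two blocks.*

Theorem C covers every bipartite graph for which $A(G)$ is level. Holleben and Nicklasson [HN, §3] observed that their conjecture does not extend in the obvious way to very well-covered graphs, even Cohen–Macaulay ones. Theorem C gives the correct extension.

## 2. The modules $B_b$

Every finite-dimensional graded $\Bbbk[\ell]$-module is a direct sum of *strings*
$$[a,b]=\bigl(\Bbbk[\ell]/(\ell^{b-a+1})\bigr)(-a).$$
On a tensor product, $\ell$ acts as $\ell\otimes1+1\otimes\ell$. For a nonzero module $M$, let $e(M)$ be the least degree in which $\ell$ has a nonzero kernel. Let $s(M)$ be the greatest degree in which $M/\ell M$ is nonzero.

The two lemmas of this section are known; compare [Hoa, §2].

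**Lemma 2.1.** *$A=A(\Delta)$ has the WLP if and only if $s(A)\le e(A)$.*

*Proof.* The algebra $A/\ell A$ is standard graded, so $\ell:A_i\to A_{i+1}$ is surjective exactly when $i\ge s(A)$. If $s(A)\le e(A)$, each such map is therefore injective or surjective. Otherwise the map with $i=e(A)$ is neither. ∎

**Lemma 2.2.**

1. *$e(B_b)=\min\{\lceil b/2\rceil,p-1\}$ and $s(B_b)=b-e(B_b)$.*
2. *If $p>b$, the strings of $B_b$ are the $[t,b-t]$ with $0\le t\le b/2$, and each of them occurs. In particular, for $u\le v$ the map $\ell^{v-u}:(B_b)_u\to(B_b)_v$ is injective if $u+v\le b$ and surjective if $u+v\ge b$.*

*Proof.* The matrix of $\ell^{u-t}:(B_b)_t\to(B_b)_u$ is $(u-t)!$ times the inclusion matrix of $t$-subsets in $u$-subsets of a $b$-set. For $t\le u$ and $t+u\le b$, Wilson [W] proved that this inclusion matrix has a diagonal form over $\mathbb Z$ with entries
$$\binom{u-i}{t-i}\quad\text{of multiplicity}\quad\binom bi-\binom b{i-1}>0,\qquad 0\le i\le t.$$

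Take $u=t+1$. For $t<\lceil b/2\rceil$, we see that $\ell$ is injective in degree $t$ exactly when $t+1<p$. In degree $\lceil b/2\rceil$ it has a kernel by a dimension count. This gives $e(B_b)$, and Gorenstein duality gives $s(B_b)$.

If $p>b$, taking $u=b-t$ shows that $\ell^{b-2t}:(B_b)_t\to(B_b)_{b-t}$ is bijective for all $t\le b/2$. So every string is symmetric about $b/2$, and $[t,b-t]$ has multiplicity $\binom bt-\binom b{t-1}$. ∎

## 3. Proof of Theorem B

Write $A=A(\Delta)$ and $x_R=\prod_{v\in R}x_v$. For a face $F$, let
$$\pi_F:A\to A_F:=\Bbbk[x_v:v\in F]/(x_v^2:v\in F)$$
be the map that sets the variables outside $F$ to zero.

A shelling filters $A$ by shifted modules $B_b$, but the filtration need not split. The next lemma produces a splitting from colourings of links. The colourings of different links need not be compatible.

**Lemma 3.1.** *Let $R$ be a face of an arbitrary complex $\Delta$ such that $\operatorname{lk}R$ is balanced. Put $r=|R|$ and $j=d(R)$, and let $F\supseteq R$ be a face of size $j$. Then there is a graded $\Bbbk[\ell]$-linear map*
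$$\varphi:B_{j-r}(-r)\to x_RA$$
*such that $\pi_F\varphi$ is injective.*

*Proof.* Colour $\operatorname{lk}R$ properly with $j-r$ colours. The face $F\setminus R$ has exactly one vertex $v_i$ of each colour $i$. Let $y_i$ be the sum of the variables of the vertices of $\operatorname{lk}R$ of colour $i$.

If $w\ne w'$ have the same colour, then $R\cup\{w,w'\}\notin\Delta$. Hence $x_Ry_i^2=0$, and
$$\varphi(f)=x_R\,f(y_1,\dots,y_{j-r})$$
is well defined. We have $x_Rx_w=0$ unless $w$ is a vertex of $\operatorname{lk}R$. Hence $x_R\ell=x_R\sum y_i$, so $\varphi$ is $\Bbbk[\ell]$-linear. Finally, $\pi_F\varphi(f)=x_Rf(x_{v_1},\dots,x_{v_{j-r}})$, which is nonzero in $A_F$ when $f\ne0$. ∎

### The decomposition in case (S)

An ordering $F_1,\dots,F_m$ of the facets is a shelling if and only if, for each $i$, the subsets of $F_i$ lying in no earlier facet form an interval $[R_i,F_i]$. These intervals partition $\Delta$. By [BW, Lemma 2.6], a shelling can be rearranged, without changing its intervals, so that $|F_1|\ge\dots\ge|F_m|$. Fix such a shelling.

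A face $\sigma\in[R_i,F_i]$ lies in no earlier facet, so
$$d(\sigma)=|F_i|.\tag{3.1}$$
Moreover $\sum_{\sigma\in[R_i,F_i]}t^{|\sigma|}(1-t)^{|F_i|-|\sigma|}=t^{|R_i|}$. We recover the formula of [BW]:
$$h_{j,r}=\#\{i:|F_i|=j,\ |R_i|=r\}.\tag{3.2}$$

By (3.1), Lemma 3.1 applies to each pair $R_i\subseteq F_i$ and gives a map $\varphi_i$. Consider
$$\Phi=\sum_i\varphi_i:\ \bigoplus_iB_{|F_i|-|R_i|}(-|R_i|)\longrightarrow A.$$
Suppose that $\sum\varphi_i(f_i)=0$, and let $i$ be least with $f_i\ne0$. For $k>i$ we have $R_k\not\subseteq F_i$, so $\pi_{F_i}$ kills $x_{R_k}A$. Applying $\pi_{F_i}$ gives $\pi_{F_i}\varphi_i(f_i)=0$, a contradiction.

Thus $\Phi$ is injective. Both sides have dimension $\sum_i2^{|F_i|-|R_i|}$, the number of faces of $\Delta$. So $\Phi$ is an isomorphism, and (3.2) gives (1.1).

### The decomposition in case (CM)

We use Stanley's coloured system of parameters [S]. Colour $\Delta$ with $\alpha$ colours. Grade $\Bbbk[\Delta]$ by $\mathbb N^\alpha$, giving each variable of colour $i$ the $i$-th unit vector as its degree. Let $z_i$ be the sum of the variables of colour $i$, so that $\ell=\sum z_i$.

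If $v$ has colour $i$, then $x_v^2=x_vz_i$. Hence $\Bbbk[\Delta]/(z_1,\dots,z_\alpha)$ is spanned by squarefree monomials and lives in multidegrees in $\{0,1\}^\alpha$. In particular the $z_i$ form a system of parameters. Since $\Bbbk[\Delta]$ is Cohen–Macaulay, it is free over $\Bbbk[z_1,\dots,z_\alpha]$:
$$\Bbbk[\Delta]=\bigoplus_g g\,\Bbbk[z_1,\dots,z_\alpha].$$
Here each $g$ is homogeneous of multidegree in $\{0,1\}^\alpha$, and exactly $h_r=h_{\alpha,r}$ of the $g$ have total degree $r$.

A nonzero monomial of $\Bbbk[\Delta]$ involves at most one variable of each colour. So the ideal generated by the $x_v^2$ is exactly the sum of the graded pieces with multidegree outside $\{0,1\}^\alpha$. We may therefore form the quotient $A$ summand by summand.

If the multidegree of $g$ has support $T$, the corresponding summand becomes
$$g\,\Bbbk[z_1,\dots,z_\alpha]\big/\bigl((z_i:i\in T)+(z_i^2:i\notin T)\bigr)\cong B_{\alpha-|T|}(-|T|).$$
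This proves (1.1).

### The Lefschetz properties

Among the pairs $(j,r)$ with $h_{j,r}\ne0$, we always have $j\le\alpha$, and the pair $(\alpha,0)$ occurs. The maximum of $j+r$ is $\delta$ by definition. Its minimum is $\rho$: in case (S) this follows from (3.1) and (3.2), and in case (CM) both numbers equal $\alpha$. In particular $\rho\le\alpha\le\delta$.

**(1)** By Lemma 2.2, the summand $B_{j-r}(-r)$ has
$$e=\min\{\lceil (j+r)/2\rceil,\ r+p-1\},\qquad s=\max\{\lfloor (j+r)/2\rfloor,\ j-p+1\}.$$
Taking the minimum and the maximum over all summands gives
$$e(A)=\min\{\lceil\rho/2\rceil,p-1\},\qquad s(A)=\max\{\lfloor\delta/2\rfloor,\alpha-p+1\}.$$
This is statement (1).

**(2)** If $s(A)\le e(A)$, then $\alpha-p+1\le p-1$, that is, $p>\lceil\alpha/2\rceil$. Whenever $p>\lceil\alpha/2\rceil$, the inequalities $\rho\le\alpha\le\delta$ give $e(A)=\lceil\rho/2\rceil$ and $s(A)=\lfloor\delta/2\rfloor$. Now apply Lemma 2.1.

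**(3)** Since $\ell^\alpha=\alpha!\sum_{|F|=\alpha}x_F$, the SLP requires $p>\alpha$. Assume this. By Lemma 2.2, every string $[a,b]$ of $A$ satisfies $\rho\le a+b\le\delta$. Moreover the strings $[\lfloor c/2\rfloor,\lceil c/2\rceil]$ occur for $c=\rho$ and for $c=\delta$.

The map $\ell^{v-u}:A_u\to A_v$ fails to have maximal rank exactly when one string $[a,b]$ contains $u$ but not $v$, and another string $[a',b']$ contains $v$ but not $u$. In that case $a<a'$ and $b<b'$, so $\delta\ge\rho+2$. Conversely, if $\delta\ge\rho+2$, the two strings named above give such a failure for $u=\lfloor\rho/2\rfloor$ and $v=\lceil\delta/2\rceil$. ∎

## 4. Proof of Theorem A

Write $G_u=G-N[u]$ and $\delta(G)=\delta(\operatorname{Ind}G)$.

**Proposition 4.1.** *If $G$ is locally simplicial, then $\operatorname{Ind}G$ satisfies (S), and $\delta(G)=\operatorname{diss}(G)$. For every simplicial vertex $v$,*
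$$\begin{aligned}
\rho(G)&=\min\bigl(\{1+\rho(G_v)\}\cup\{2+\rho(G_u):u\in N(v)\}\bigr),\\
\delta(G)&=\max\bigl(\{1+\delta(G_v)\}\cup\{2+\delta(G_u):u\in N(v)\}\bigr).
\end{aligned}\tag{4.1}$$

*Proof.* We use induction on the number of vertices. For the graph with no vertices, all the invariants are $0$. Every graph $G-N[I]$ is again locally simplicial. Let $v$ be simplicial and put $K=N[v]$. Then $K\subseteq N[u]$ for all $u\in K$.

*Colouring.* We have $\alpha(G)=\alpha(G_v)+1$. Colour $\operatorname{Ind}G_v$ with $\alpha(G_v)$ colours and give all of the clique $K$ one new colour. This shows that $\operatorname{Ind}G$ is balanced. The links of its nonempty faces are balanced by induction.

*Shelling.* We use the ordering of Van Tuyl and Villarreal [VV]. Every maximal independent set contains exactly one vertex of $K$.

First list the facets $F\cup\{v\}$, with $F$ running through a shelling of $\operatorname{Ind}G_v$. An interval $[R,F]$ of that shelling gives the interval of new faces $[R,F\cup\{v\}]$. After this step, all faces disjoint from $N(v)$ have appeared.

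Next, for each $u\in N(v)$ in turn, list the facets $F\cup\{u\}$, with $F$ running through a shelling of $\operatorname{Ind}G_u$. Their subsets not containing $u$ have already appeared, and no face containing $u$ has appeared before this step. So an interval $[R,F]$ gives the interval of new faces $[R\cup\{u\},F\cup\{u\}]$.

The resulting order is therefore a shelling. The quantity $|R|+|F|$ increases by $1$ in the first step and by $2$ in the others. Its minimum and maximum over a shelling are $\rho$ and $\delta$, so (4.1) follows.

*Dissociation number.* It suffices to show that $\operatorname{diss}$ satisfies the recursion for $\delta$. Call a vertex set a *dissociation set* if it induces a subgraph of maximum degree at most one. A dissociation set of $G_v$ can be extended by $v$. For $u\in N(v)$, a dissociation set of $G_u$ can be extended by $\{u,v\}$. This gives one inequality.

Conversely, let $D$ be a dissociation set of $G$. Then $|D\cap K|\le2$. If $|D\cap K|\le1$, then $|D|\le1+\operatorname{diss}(G_v)$. Otherwise choose $u\in D\cap K$ with $u\ne v$. The only neighbour of $u$ in $D$ is the other vertex of $D\cap K$. So $D\setminus K$ lies in $G_u$, and $|D|\le2+\operatorname{diss}(G_u)$. ∎

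Parts (1) and (2) of Theorem A now follow from Theorem B.

For the last assertion, let $G$ be perfect and put $\alpha=\alpha(G)$. For every independent set $I$, Lemma 3.1 embeds $B_{\alpha(G-N[I])}(-|I|)$ in $A(G)$. Taking $I=\emptyset$, and also an $I$ that attains $\rho(G)$, gives
$$e(A(G))\le\min\{\lceil\rho(G)/2\rceil,\ p-1\}.$$

The algebra $A(G)$ surjects onto $B_\alpha$. It also surjects onto $A(G[D])$, where $D$ is a largest dissociation set. The induced graph $G[D]$ is chordal with dissociation number $|D|$. By Proposition 4.1 and Theorem B(1),
$$s(A(G))\ge\max\{\lfloor\operatorname{diss}(G)/2\rfloor,\ \alpha-p+1\}.$$
If the WLP holds, Lemma 2.1 now gives both conditions in (1). ∎

## 5. Proof of Theorem C

Consider graphs $G$ with a matching that covers all non-isolated vertices and satisfies (P). Let $n(G)$ be the number of matched edges plus the number of isolated vertices. For the graph of Theorem C, $n(G)=\alpha(G)$.

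By (P), two matched vertices $u,w$ are twins if and only if $u\bar w$ and $w\bar u$ are both edges. Hence partners of twins are twins. So blocks are well defined, and a block of weight $a$ induces $K_{a,a}$. The same criterion shows that the twin relation between surviving matched edges is unchanged in an induced subgraph.

Let $\mathfrak m_a$ be the maximal ideal of $B_a$. For a set $S$ of blocks with weights $a_1,\dots,a_k$, put
$$M_S=B_{n-a_1-\dots-a_k}\otimes\mathfrak m_{a_1}\otimes\dots\otimes\mathfrak m_{a_k},\qquad n=n(G).$$

**Proposition 5.1.** *As graded $\Bbbk[\ell]$-modules, $A(G)\cong\bigoplus_S M_S$, where $S$ runs over all scattered sets of blocks, including $\emptyset$.*

*Proof.* We use induction on the number of blocks. If there are none, then $A(G)=B_n$.

Otherwise choose a non-isolated vertex $v$ whose neighbourhood is inclusion-minimal among non-isolated vertices. Let $X$ be its twin class, and put $Y=\bar X$ and $a=|X|$. If $w\in N(v)$, then (P) gives $N(\bar w)\subseteq N(v)$, so $\bar w\in X$. Hence $N(v)=Y$.

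Put $G'=G-(X\cup Y)$ and $G''=G-N[Y]$, and let $J=(x_y:y\in Y)\subseteq A(G)$. The vertices of $Y$ are twins, and the vertices of $X$ have no neighbours outside $Y$. The monomial bases therefore give
$$J\cong\mathfrak m_a\otimes A(G''),\qquad A(G)/J= B_a\otimes A(G').$$

Send $x_u\mapsto x_u+x_{\bar u}$ for $u\in X$, and fix the variables of $G'$. Since $(x_u+x_{\bar u})^2=0$, this defines an algebra map $A(G)/J\to A(G)$. It is a section of the quotient map and sends $\ell$ to $\ell$. Thus
$$A(G)\cong\bigl(B_a\otimes A(G')\bigr)\oplus\bigl(\mathfrak m_a\otimes A(G'')\bigr).\tag{5.1}$$

The graph $G'$ is in our class and has $n(G')=n-a$. Its blocks are the blocks of $G$ other than $X\cup Y$.

For $G''$, fix $y\in Y$ and consider a matched edge $w\bar w$ of $G'$. If $w\in N(y)$, then $N(\bar w)\subseteq N(y)$ by (P). Since $y\notin N(y)$, the vertex $\bar w$ is not adjacent to $y$. So it survives in $G''$, where it is isolated. Thus each matched edge of $G'$ either survives in $G''$ or leaves one isolated vertex.

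It follows that $G''$ is in our class and has $n(G'')=n-a$. Its blocks are the other blocks of $G$ with no edge to $X\cup Y$. By induction, the two terms of (5.1) give the scattered sets that omit and that contain $X\cup Y$, respectively. ∎

We use two properties of $M_S$:

* **(i)** It is a submodule of $B_n$.
* **(ii)** It is a quotient of a direct sum of copies of $B_{n-|S|}(-|S|)$. Indeed $\mathfrak m_a=\sum_iz_iB_a$, and $z_iB_a\cong B_{a-1}(-1)$.

**Proof of Theorem C(1).** Put $m=\lceil n/2\rceil$. Because $M_\emptyset=B_n$ is a summand, Lemmas 2.1 and 2.2 show that the WLP requires $p>m$. Assume this. Then $e(A(G))=m$ by (i). So the WLP holds if and only if
$$\ell:(M_S)_m\to(M_S)_{m+1}\tag{5.2}$$
is surjective for every scattered $S$.

Suppose $S$ contains a block of weight $a>n/2$, and let $S'$ be $S$ without that block. Then $M_S\subseteq M_{S'}$, and the quotient lives in degrees at most $n-a<m$. So the map (5.2) is the same for $S$ and $S'$. We may therefore restrict to sets $S$ whose weights are all at most $n/2$.

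If $|S|<r$, then (ii) and Lemma 2.2 give $s(M_S)\le\lfloor(n+|S|)/2\rfloor\le m$, so (5.2) is surjective. Subsets of scattered sets are scattered, so this proves sufficiency.

Now let $S$ be scattered with weights $a_1,\dots,a_r\le n/2$. Since $p>a_i$, the string of $B_{a_i}$ that starts in degree $0$ is $[0,a_i]$. Hence $[1,a_i]$ is a summand of $\mathfrak m_{a_i}$. It follows that $C(-r)$ is a summand of $M_S$, where
$$C=B_{n-a_1-\dots-a_r}\otimes\bigotimes_{i=1}^r\Bbbk[t_i]/(t_i^{a_i}).$$

The algebra $C$ is a monomial complete intersection of socle degree $n-r=2c$, where $c=\lfloor n/2\rfloor-1$. Let $\lambda_1,\lambda_2,\dots$ be the socle degrees of its one-variable factors. Each is at most $c$. Indeed $a_i-1\le c$, and if some factor has socle degree $1$, then $2c\ge1$ and so $c\ge1$.

By the Jacobi–Trudi identity, $\dim C_c-\dim C_{c-1}$ is the number of semistandard tableaux of shape $(c,c)$ and content $\lambda$. Writing the word $1^{\lambda_1}2^{\lambda_2}\cdots$ along the first row and then the second gives such a tableau, because every $\lambda_i\le c$ (compare [KMRR, §2]).

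So $\dim C_c>\dim C_{c-1}$. Hence $\ell$ has a nonzero cokernel on $C(-r)$ in degree $c+r=m+1$, and (5.2) is not surjective. ∎

**Proof of Theorem C(2).** As before, $\ell^n\ne0$ requires $p>n$. Assume this.

Suppose every scattered set has at most one block. By (i), (ii) and Lemma 2.2, the map $\ell^{v-u}:A(G)_u\to A(G)_v$ is injective for $u+v\le n$ and surjective for $u+v\ge n+1$. So the SLP holds.

Suppose instead that some scattered $S$ has two blocks, so that $n\geq2$. Then $\ell^{n-1}:A(G)_1\to A(G)_n$ has a kernel on the summand $B_n$. It has a cokernel on the summand $M_S$, which is zero in degree $1$ and nonzero in degree $n$. So the SLP fails. ∎

## 6. Consequences

### The theorem of Migliore, Nagel and Schenck over any field

Let $G$ be a disjoint union of $n$ cliques, $q$ of which have at least two vertices. Then $\alpha=\rho=n$ and $\operatorname{diss}=n+q$. Theorem A gives the following.

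**Corollary 6.1.** *Let $V_1,\dots,V_n$ be nonzero vector spaces of finite dimension, exactly $q$ of which have dimension at least $2$. Then $\bigotimes_i\operatorname{Sym}(V_i)/V_i^2$ has the WLP if and only if $p>\lceil n/2\rceil$ and either $q\le1$, or $q=2$ and $n$ is odd. It has the SLP if and only if $p>n$ and $q\le1$.*

In [MNS] the WLP classification is stated under the hypothesis $p\ne2$. That hypothesis is insufficient, as $B_5$ in characteristic $3$ already shows. Corollary 6.1 gives the exact condition.

### Powers of paths

For $k\geq1$, let $P_n^k$ be the chordal graph on $\{1,\dots,n\}$ in which $i$ and $j$ are adjacent when $0<|i-j|\le k$. The case $k=1$ of the next result is the classification of paths in [NT].

**Corollary 6.2.** *In characteristic zero, $A(P_n^k)$ has the WLP if and only if $n\le k+3$, or $2k+3\le n\le2k+5$, or $(k,n)\in\{(1,9),(1,10),(1,13),(2,13)\}$.*

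*Proof.* Apply (4.1) with $v=1$. For $1\le u\le\min\{n,k+1\}$ we have $G_u\cong P^k_{n-k-u}$, where a nonpositive index means the graph with no vertices. Induction gives $\rho(P_n^k)=\lceil n/(k+1)\rceil$.

Adding a vertex increases $\operatorname{diss}$ by $0$ or $1$. So (4.1) also gives $\operatorname{diss}(P_n^k)=2+\operatorname{diss}(P^k_{n-k-2})$ for $n\ge2$. Hence $\lfloor\operatorname{diss}(P_n^k)/2\rfloor=\lceil(n-1)/(k+2)\rceil$.

The WLP is therefore equivalent to $\lceil(n-1)/(k+2)\rceil\le\lceil n/(2k+2)\rceil$. This says that
$$(m-1)(2k+2)<n\le m(k+2)+1\quad\text{for some }m\ge1.$$
This range is nonempty exactly when $k(m-2)\le2$, which gives the list. ∎

### Complexity

**Corollary 6.3.** *In characteristic zero, it is NP-hard to decide whether a given Artinian quadratic monomial algebra fails the WLP.*

*Proof.* Take a formula in conjunctive normal form with $n$ variables and at least two clauses. Build a graph $G$ as follows.

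* Take a vertex for each of the $2n$ literals, and join each literal to its negation.
* Attach two leaves to each literal.
* Take a clique with one vertex for each clause, and join each clause to its literals.

If a literal survives in $G-N[I]$, so do both of its leaves. So $G-N[I]$ has a vertex of degree at most one, or is a clique, or has no vertices. Thus $G$ is locally simplicial.

The vertex set is partitioned into the clause clique and $2n$ three-vertex paths, each consisting of a literal and its leaves. A dissociation set meets each part in at most two vertices. All the leaves together with two clauses attain this bound, so $\operatorname{diss}(G)=4n+2$.

A largest independent set of $G-N[I]$ consists of all surviving leaves and one surviving clause, if there is one. So each path contributes at least $2$ to $2|I|+\alpha(G-N[I])$, with equality if $I$ contains neither of its leaves. The clique contributes $0$ exactly when $I$ contains no clause and contains a literal of every clause. Also, $I=\emptyset$ gives the value $4n+1$.

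Hence $\rho(G)=4n$ if the formula is satisfiable, and $\rho(G)=4n+1$ otherwise. By Theorem A, the WLP fails exactly when the formula is satisfiable. ∎

### Limits of the hypotheses

Work in characteristic zero, and let $\Delta$ be the boundary of an $n$-gon with $n\ge4$. It is shellable, with $\rho=2$ and $\delta=4$. By [MNS, §3], $A(\Delta)$ has the WLP exactly when $n$ is odd. The pentagon therefore shows that the colouring hypothesis in Theorem B cannot be dropped.

The hexagon is the independence complex of the triangular prism, a perfect graph with $\operatorname{diss}=3$. So the necessary conditions of Theorem A(1) are not sufficient for all perfect graphs, and $\delta$ cannot be replaced by $\operatorname{diss}$ in Theorem B.
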